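\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Qro}{\mathsf{Q}}
\newcommand{\bv}{\mathsf{b}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator*{\argmax}{argmax}

\title{Optimal Rates of Normal Approximation in Computerized Adaptive Testing with Response Revision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The confidence intervals reported in computerized adaptive testing (CAT) rest on a normal approximation for the ability estimator. Wang, Fellouris and Chang justified it in the limit for a test that selects maximally informative items under the nominal response model and lets the examinee change answers, provided that there are few changes. We determine the accuracy of this approximation. With $n$ items and at most $R$ revisions, its error in Kolmogorov distance is $O(\sqrt{(R+1)/n})$ for every compact item bank, tie-breaking rule and revision strategy. In particular, the standard CAT attains the rate $n^{-1/2}$, with no logarithmic loss. For every bank with at least three response categories, we prove a matching lower bound over the whole range of $R\ge1$. When the most informative item is unique and $R\to\infty$, we also find the exact asymptotic value of the worst-case error and of the worst-case coverage of the Wald interval.
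\end{abstract}

\noindent\textbf{MSC subject classifications:} Primary 62L05; secondary 62P15, 60F05.

\noindent\textbf{Keywords:} Berry--Esseen Bound, Computerized Adaptive Testing, Martingale Limit Theory, Nominal Response Model, Response Revision, Sequential Design.

\section{Introduction}

A computerized adaptive test (CAT) alternates between estimating the ability $\theta$ of an examinee and choosing the next item. The usual choice is an item with the largest Fisher information at the current maximum likelihood estimate. Each item then depends on all earlier answers, so the theory for independent observations does not apply. Consistency and asymptotic normality were proved by Ying and Wu \cite{yw} and by Chang and Ying \cite{cy} for logistic models, and recently by Lee and Li \cite{ll} for multidimensional abilities.

Wang, Fellouris and Chang \cite{wfc} treated multiple-choice items through the nominal response model of Bock \cite{bock}, and introduced a design in which earlier answers may be changed at any time. Their estimator is strongly consistent whatever the examinee does. Their main limit theorem \cite[Theorem 4.2]{wfc} gives asymptotic normality when the information per item converges. In particular, it applies to the information-maximizing design when a test of $n$ items contains $o_p(n)$ revisions. The design was studied further in \cite{wfc17,wfc19}. To our knowledge, no error bound for the normal approximation has been given for this design, even in the absence of revisions. It has therefore not been known how much a given allowance of revisions can damage a reported confidence level.

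General results for martingales do not answer this question. For bounded increments, Bolthausen \cite{bolt} obtained the rate $n^{-1/2}\log n$ and showed that the logarithm cannot be removed in general. The classical conditions that remove it require nearly deterministic conditional third moments \cite{bolt,renz}. This fails in a CAT that keeps switching between equally informative items of different skewness. The general bounds also contain a power, at most $1/2$, of the relative fluctuation of the total conditional variance \cite{bolt,mourrat}. For a general item bank the natural bound on this fluctuation is of order $n^{-1/2}$, which leads to a rate no better than $n^{-1/4}$.

The first contribution of this paper is the optimal rate. Let $Z_n$ be the Wald statistic at the end of the test and $d(Z_n)$ its Kolmogorov distance from the standard normal law. We show (Theorem \ref{upper}) that for every revision strategy and every integer $R\ge0$,
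\[
d(Z_n)\le C\sqrt{\frac{R+1}{n}}+\Pro(\text{more than $R$ revisions are made}).
\]
The bank is only assumed to be compact, as in \cite{wfc}, and ties between items may be broken in any way. The inequality contains the central limit theorems of \cite{wfc} for the standard CAT and for the CAT with $o_p(n)$ revisions. For every bank that admits revisions, its order is attained for all feasible $R\ge1$ (Theorem \ref{lower}). If only the expected number of revisions is bounded, say by $r\ge1$, the worst-case error has the larger order $(r/n)^{1/3}$.

The second contribution is the exact constant when the most informative item at $\theta$ is unique. If $R\to\infty$ and $R/n\to0$, then the largest value of $d(Z_n)$ over all strategies with at most $R$ revisions is
\[
\frac{1+o(1)}{\pi}\sqrt{\frac{j^*R}{J^*n}}
\]
(Theorem \ref{exact}). Here $J^*$ is the information in a first response to that item, and $j^*$ is the largest rate at which revising it can produce information. Theorem \ref{linear} gives the limit when $R$ is proportional to $n$. Both theorems also give the worst-case coverage of the Wald interval.

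The proofs use Lindeberg's method with an induction in the manner of \cite{bolt}, and control remainders through randomized concentration inequalities, as Chen and Shao \cite{cs} do for independent observations. The logarithm is removed by a property of the design itself. The third moment of the score is the derivative of the information, so maximizing the information makes this moment essentially a monotone function of the current estimate.

Section 2 introduces the model and proves this property, and Section 3 describes the test. Section 4 establishes the upper bound. Section 5 contains the lower bound, the exact asymptotics and an example. Section 6 concludes.

\section{Nominal Response Model}

An item with $m\ge2$ categories is described by a vector $\bv=(a_h,c_h)_{1\le h\le m}$ of slopes and intercepts. The item bank $\bB$ is a compact set of such vectors, none of which has all slopes equal. Let $y$ be the set of categories already chosen on an item, where $|y|\le m-2$. At ability $\vartheta$, the next response $X$ to this item has distribution
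\begin{equation}\label{model}
p_h(\vartheta;\bv\,|\,y):=\frac{\exp(a_h\vartheta+c_h)}{\sum_{i\notin y}\exp(a_i\vartheta+c_i)},\qquad h\notin y.
\end{equation}
For a first response $y$ is empty, and we omit it from the notation.

Let $\bar a(\vartheta;\bv\,|\,y)$ and $J(\vartheta;\bv\,|\,y)$ be the mean and variance of $a_X$. The score of the response is $a_X-\bar a$, and its Fisher information is $J$. Since \eqref{model} is an exponential family in $\vartheta$, we have $\bar a'=J$, while $J'$ and $J''$ are the third and fourth cumulants of $a_X$. Thus, if $A$ bounds the range of the slopes of every item,
\begin{equation}\label{bounds}
|a_X-\bar a|\le A,\qquad J\le A^2,\qquad |J'|\le A^3,\qquad |J''|\le 3A^4 .
\end{equation}

The true ability is $\theta$. We set $J^*(\vartheta):=\max_{\bv\in\bB}J(\vartheta;\bv)$ and write $J^*$ for $J^*(\theta)$. By compactness there is $\kappa>0$ such that $J(\vartheta;\bv)\ge\kappa$ for all $\bv\in\bB$ and $|\vartheta-\theta|\le1$. The letters $C,c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $m$, $\bB$ and an upper bound for $|\theta|$.

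A maximizer of the information can vary irregularly with the ability. The following lemma shows that the second and third moments of its score are better behaved.

\begin{lemma}\label{envelope}
There are a number $g_0$ with $|g_0|\le C$ and a measure $\nu$ on $[-1,1]$ of mass at most $C$ such that $g(x):=g_0+\nu((-\infty,x])$ has the following property. If $x\in\bR$, $\bv$ maximizes $J(\theta+x;\cdot)$, and $e:=|x|\wedge1$, then
\[
0\le J^*-J(\theta;\bv)\le Ce,\qquad g(x-)-Ce\le J'(\theta;\bv)\le g(x)+Ce .
\]
\end{lemma}

\begin{proof}
By \eqref{bounds}, the functions $J(\cdot;\bv)$ and $J^*(\cdot)$ are bounded and $A^3$-Lipschitz. They agree at $\theta+x$, which proves the first claim.

Each function $G_\bv(x):=J(\theta+x;\bv)+3A^4x^2/2$ is convex, and hence so is $G:=\max_{\bv}G_\bv$. Let $g$ be the right derivative of $G$ on $[-1,1]$, extended by constants. It is nondecreasing, right-continuous and bounded by $C$, so it has the stated form. If $|x|<1$ and $\bv$ is a maximizer at $\theta+x$, then $G_\bv$ touches $G$ from below at $x$. Therefore
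\[
g(x-)\le G_\bv'(x)\le g(x).
\]
Since $|G_\bv'(x)-J'(\theta;\bv)|\le6A^4|x|$, the second claim follows. For $|x|\ge1$ it holds by boundedness.
\end{proof}

\section{CAT with response revision}

\subsection{Setup}

We consider the design of \cite{wfc} with $n$ items. After each response, the examinee either revises an item or asks for the next one. Each item may be revised at most $m-2$ times, and a request made after the $n$th item has been answered ends the test. Let $\tau_k$ be the number of responses at the moment when the examinee, having answered $k$ items, makes such a request. Then $\tau_0=0$ and $k\le\tau_k\le(m-1)k$. Let $r_t$ be the number of revisions among the first $t$ responses, so that $r_{\tau_n}=\tau_n-n$. We write $X^k$ for the first response to the $k$th item $\bv_k$.

Let $\cF_0$ contain any external randomization, and let $\cF_t$ be generated by $\cF_0$ and the first $t$ responses. The decision that follows response $t$ is $\cF_t$-measurable, and so is the new item if one is requested. Given $\cF_t$, the next response has distribution \eqref{model} with $\vartheta=\theta$. This is the form in which the model enters the martingale analysis of \cite{wfc}. The rule that produces the decisions is called a \emph{revision strategy}. It is arbitrary and may depend on $n$ and $\theta$. All processes are kept constant after $\tau_n$, and $\cG_k:=\cF_{\tau_k}$.

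\subsection{Adaptive estimation and item selection}

Let $S_t(\vartheta)$ and $I_t(\vartheta)=-S_t'(\vartheta)$ be the sums of the scores and of the informations of the first $t$ responses. Let $I^{\rm rev}_t$ be the part of $I_t(\theta)$ that comes from revisions. The estimate $\hat\theta_t$ is the root of $S_t$. When there is no root, or $t=0$, it is any $\cF_t$-measurable real number. Items are selected by
\begin{equation}\label{select}
\bv_{k+1}\in\argmax_{\bv\in\bB}J(\hat\theta_{\tau_k};\bv),\qquad 0\le k<n,
\end{equation}
and ties are broken by an arbitrary rule, which may depend on the past.

The process $S_t(\theta)$ is a martingale with increments bounded by $A$ and predictable variation $I_t(\theta)$. Define
\[
x_k:=\hat\theta_{\tau_k}-\theta,\qquad e_k:=|x_k|\wedge1,\qquad \Omega_k:=\{|S_{\tau_k}(\theta)|<\kappa k\}.
\]
We have $\kappa k\le I_{\tau_k}\le Ck$ on $[\theta-1,\theta+1]$. Hence, on $\Omega_k$, the root exists and $|x_k|\le|S_{\tau_k}(\theta)|/(\kappa k)<1$. It follows that $\kappa ke_k\le|S_{\tau_k}(\theta)|$ always. The Azuma--Hoeffding inequality now gives, for $\eta>0$,
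\begin{equation}\label{tails}
\Pro(\Omega_k^c)\le2e^{-ck},\qquad \Pro(e_k\ge\eta)\le2e^{-c\eta^2k},\qquad \|e_k\|_4\le\frac{C}{\sqrt{k+1}} .
\end{equation}

\subsection{Problem formulation}

The two statistics studied in \cite{wfc} are
\[
Z_n:=\sqrt{I_{\tau_n}(\hat\theta_{\tau_n})}\,(\hat\theta_{\tau_n}-\theta),\qquad Z_n^*:=\sqrt{nJ^*}\,(\hat\theta_{\tau_n}-\theta).
\]
Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and let
\[
d(Z):=\sup_z|\Pro(Z\le z)-\Phi(z)|.
\]
For an integer $0\le R\le(m-2)n$, let $\cS(R)$ be the class of strategies that make at most $R$ revisions. The standard CAT corresponds to $R=0$. The problem is to find the size of $\sup_{\cS(R)}d(Z_n)$.

\section{Accuracy of the normal approximation}

\subsection{A local estimate for martingales}

Let $\varphi_s$ be the centered normal density with variance $s$, and let $w_s(x):=e^{-|x|/\sqrt s}$. For $s\ge1$, $s\le s'\le s+1$, $|x'|\le B$ and $0\le i\le4$,
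\begin{equation}\label{kernel}
|\varphi_{s'}^{(i)}(x+x')|\le C s^{-(i+1)/2}w_s(x).
\end{equation}
Here and in the next lemma, $C$ depends only on $B$. The lemma is a two-sided, one-dimensional counterpart of the small-ball bound of Lee, Peres and Smart \cite{lps}.

\begin{lemma}\label{local}
Let $(Y_k)_{0\le k\le\ell}$, $\ell\ge1$, be a martingale with $Y_0=0$ whose increments are bounded by $B$ and have conditional variance $1$. For every bounded interval $\Delta$,
\[
\Big|\Pro(Y_\ell\in\Delta)-\int_\Delta\varphi_\ell\Big|\le C\sqrt{\frac{1+|\Delta|}{\ell}} .
\]
\end{lemma}

\begin{proof}
Fix $L\ge1$. Let $q_k:=\sup_u\Exp\varphi_L(Y_k-u)$ and $q^*:=\max_{1\le k\le\ell}\sqrt k\,q_k$. For $s\ge L$ we have $w_s\le C\,w_s*\varphi_L$, and so
\begin{equation}\label{wq}
\Exp w_s(Y_k-u)\le C\sqrt s\,q_k .
\end{equation}
Taylor's formula, the heat equation $\partial_s\varphi_s=\varphi_s''/2$ and \eqref{kernel} give
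\[
|\Exp\varphi_s(Y_{k+1}-u)-\Exp\varphi_{s+1}(Y_k-u)|\le Cs^{-2}\,\Exp w_s(Y_k-u).
\]
Let $1\le i\le\ell$ and sum this over $k<i$ with $s=L+i-k-1$. For $k<i/2$ use $w_s\le1$ and $s\ge(L+i)/2$. For the other $k$ use \eqref{wq}. We obtain
\begin{equation}\label{smooth}
|\Exp\varphi_L(Y_i-u)-\varphi_{L+i}(u)|\le\frac{C(1+q^*)}{\sqrt{Li}} .
\end{equation}
Hence $q^*\le1+C(1+q^*)/\sqrt L$. Thus $q^*\le3$ whenever $L\ge L_0$, for some $L_0\ge1$ depending only on $B$.

Take $L=L_0+|\Delta|$, and let $u_1,u_2$ be the endpoints of $\Delta$. Then
\[
|\mathbf 1_\Delta-\mathbf 1_\Delta*\varphi_L|\le C\,w_L(\cdot-u_1)+C\,w_L(\cdot-u_2).
\]
The right-hand side has mean at most $C\sqrt{L/\ell}$ under the density $\varphi_\ell$ and, by \eqref{wq}, under the law of $Y_\ell$. Integrating \eqref{smooth} over $u\in\Delta$ shows that the two means of $\mathbf 1_\Delta*\varphi_L$ differ by at most $C|\Delta|/\sqrt{L\ell}\le C\sqrt{L/\ell}$.
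\end{proof}

\subsection{Decomposition of the estimator}

Fix a strategy in $\cS(R)$ and a number $\epsilon\in(0,1/2]$, and let $n_0:=\lfloor\epsilon n\rfloor$. Constants may now depend on $\epsilon$. We take $\epsilon=1/2$ except in the upper bound of Theorem \ref{exact}. The first responses after item $n_0$ are standardized exactly:
\[
\xi_k:=\bigl(a_{X^k}-\bar a(\theta;\bv_k)\bigr)\times
\begin{cases}(J^*)^{-1/2},&k\le n_0,\\ J(\theta;\bv_k)^{-1/2},&k>n_0,\end{cases}
\qquad M_k:=\sum_{i=1}^k\xi_i ,
\]
where the slopes are those of $\bv_k$. Then $M$ is a $(\cG_k)$-martingale with bounded increments. Let $N_t$ be the sum of the scores at $\theta$ of the revisions up to time $t$, divided by $\sqrt{J^*}$. We have
\begin{equation}\label{decomp}
\frac{S_{\tau_k}(\theta)}{\sqrt{J^*}}=M_k+N_{\tau_k}+D_k,\qquad
D_k:=\sum_{n_0<i\le k}\Bigl(\sqrt{J(\theta;\bv_i)/J^*}-1\Bigr)\xi_i .
\end{equation}

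Let $3n/4\le k\le n$. On $\Omega_k$, Lemma \ref{envelope} and \eqref{bounds} show that for $\vartheta$ between $\theta$ and $\hat\theta_{\tau_k}$,
\[
|I_{\tau_k}(\vartheta)-kJ^*|\le C\Bigl(\sum_{i<k}e_i+ke_k+R\Bigr).
\]
Moreover, $x_k=S_{\tau_k}(\theta)/I_{\tau_k}(\vartheta)$ for one such $\vartheta$. Consequently, if
\[
\Gamma_k:=|D_k|+\frac{C\,|S_{\tau_k}(\theta)|}{n}\Bigl(\sum_{i<k}e_i+|S_{\tau_k}(\theta)|+R\Bigr)
\]
with $C$ large enough, then
\begin{equation}\label{linearize}
\begin{aligned}
|k\sqrt{J^*}\,x_k-M_k-N_{\tau_k}|&\le\Gamma_k&&\text{on }\Omega_k,\\
|\sqrt n\,Z_n-M_n-N_{\tau_n}|&\le\Gamma_n&&\text{on }\Omega_n .
\end{aligned}
\end{equation}
For $k=n$, the first line is the analogue of the second for $Z_n^*$.

The terms $N_{\tau_k}$ and $\Gamma_k$ depend on $M_k$, so we need to bound them on the event that $M_k$ lies in a given short interval. Applying Lemma \ref{local} conditionally on $\cG_{i\vee n_0}$ gives
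\begin{equation}\label{small}
\Pro(u\le M_k\le u+1\,|\,\cG_i)\le\frac{C}{\sqrt{k-i+1}},\qquad 0\le i\le k,\quad u\in\bR .
\end{equation}
With $k$ fixed, define the seminorms
\[
[V]_p:=\sup_u\Bigl(\sqrt n\;\Exp\bigl[|V|^p\,\ind{u\le M_k\le u+1}\bigr]\Bigr)^{1/p},\qquad p=2,4 .
\]
They satisfy $[1]_4\le C$ and $[UV]_2\le[U]_4[V]_4$. Covering an interval $\Delta$ by unit intervals, we obtain for $x>0$
\begin{equation}\label{markov}
\Pro(M_k\in\Delta,\ |V|\ge x)\le\frac{C(1+|\Delta|)}{\sqrt n}\,\min\Bigl\{1,\frac{[V]_2^2}{x^2}\Bigr\}.
\end{equation}
Summing this over the unit intervals at integer distances from $u$ gives
\begin{equation}\label{conc}
\Pro(|M_k-u|\le|V|)\le\frac{C(1+[V]_2)}{\sqrt n}.
\end{equation}

We call an $(\cF_t)$-adapted process \emph{revision-driven} if it does not move at first responses. A change of measure separates such processes from $M$.

\begin{lemma}\label{tilt}
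Let $\Lambda$ be a bounded, nonnegative, revision-driven supermartingale with constant initial value $\Lambda_0>0$. There is a probability $\Qro$, under which the first responses have the same conditional distributions as under $\Pro$, such that for all $k\le n$ and all intervals $\Delta$,
\[
\Exp\bigl[\Lambda_{\tau_k}\ind{M_k\in\Delta}\bigr]\le\Lambda_0\,\Qro(M_k\in\Delta).
\]
\end{lemma}

\begin{proof}
The martingale $\Lambda'$ in the Doob decomposition of $\Lambda$ satisfies $\Lambda'\ge\Lambda$ and $\Lambda_0'=\Lambda_0$. It is revision-driven, because the type of each response is known one step earlier. Let $d\Qro=(\Lambda'_{\tau_n}/\Lambda_0)\,d\Pro$. The density process does not move at first responses, so their conditional distributions are unchanged. The inequality follows by optional sampling.
\end{proof}

\begin{proposition}\label{remainder}
Let $3n/4\le k\le n$. If $H$ is a revision-driven martingale with $H_0=0$ and increments bounded by $B$, then $[H_{\tau_k}]_4\le C\sqrt R$, where $C$ may depend on $B$. Moreover,
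\[
[N_{\tau_k}]_4\le C\sqrt R,\qquad [\Gamma_k]_2\le C(1+R/\sqrt n).
\]
\end{proposition}

\begin{proof}
For the first claim we may assume $R\ge1$. By Hoeffding's lemma, the two processes
\[
\exp\bigl(\pm H_t/\sqrt R-B^2r_t/(2R)\bigr)
\]
are revision-driven supermartingales. Inequality \eqref{small} remains valid under the measures of Lemma \ref{tilt}. Hence
\[
\Exp\bigl[\exp(|H_{\tau_k}|/\sqrt R)\,\ind{u\le M_k\le u+1}\bigr]\le C/\sqrt n .
\]
This proves the claim for $H$, and in particular for $N$.

If $V$ is $\cG_i$-measurable and $i\le k$, then \eqref{small} gives
\begin{equation}\label{past}
[V]_4\le C\Bigl(\frac{n}{k-i+1}\Bigr)^{1/8}\|V\|_4 .
\end{equation}
Together with \eqref{tails}, this yields $[\sum_{i<k}e_i]_4\le C\sqrt n$.

Next, let $Y$ be a $(\cG_i)$-martingale with $Y_0=0$ whose increments have $L^4$-norm at most $\beta$. Group the increments into the blocks $2^l\le k-i+1<2^{l+1}$. The sum over the $l$th block is $\cG_{k+1-2^l}$-measurable, and by Burkholder's inequality its $L^4$-norm is at most $C\beta2^{l/2}$. Thus, by \eqref{past},
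\[
[Y_k]_4\le C\beta\sum_{2^l\le n}2^{l/2}(n/2^l)^{1/8}\le C\beta\sqrt n .
\]
For $M$ we may take $\beta=C$. For $D$ we may take $\beta=C/\sqrt n$, by Lemma \ref{envelope} and \eqref{tails}. Hence $[D_k]_4\le C$ and, by \eqref{decomp}, $[S_{\tau_k}(\theta)]_4\le C\sqrt n$. The bound for $\Gamma_k$ now follows from $[UV]_2\le[U]_4[V]_4$.
\end{proof}

Let $V_k:=|N_{\tau_k}|+\Gamma_k$. Since $R\le(m-2)n$, Proposition \ref{remainder} and \eqref{conc} imply
\begin{equation}\label{Vk}
[V_k]_2\le C\sqrt{R+1},\qquad \sup_u\Pro(|M_k-u|\le V_k)\le C\sqrt{(R+1)/n}.
\end{equation}

\subsection{The Berry--Esseen bound}

Revisions affect $M$ only through the selection of items. The next proposition, which is the main step, shows that this effect is small.

\begin{proposition}\label{first}
For every strategy in $\cS(R)$, we have $d(M_n/\sqrt n)\le C\log(R+2)/\sqrt n$.
\end{proposition}

\begin{proof}
Fix $u\in\bR$ and let $\Phi_s(x):=\Phi(x/\sqrt s)$. By \eqref{small},
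\begin{equation}\label{wM}
\Exp w_s(M_k-u)\le C\sqrt{s/n},\qquad s\ge1,\quad 3n/4\le k\le n .
\end{equation}
In particular, $|\Pro(M_n>u)-\Exp\Phi_1(M_n-u)|\le C/\sqrt n$. Also $|\Phi_{n+1}-\Phi_n|\le C/n$. It therefore suffices to bound
\[
\Exp\Phi_1(M_n-u)-\Phi_{n+1}(-u)=\sum_{k=0}^{n-1}\Exp\bigl[\Phi_s(M_{k+1}-u)-\Phi_{s+1}(M_k-u)\bigr],
\]
where $s:=n-k$ from now on. Let $\sigma_k^2$ and $\mu_k$ be the second and third moments of $\xi_{k+1}$ given $\cG_k$. By Taylor's formula and \eqref{kernel}, the $k$th term is the expectation of
\begin{equation}\label{step}
\tfrac12(\sigma_k^2-1)\,\varphi_s'(M_k-u)+\tfrac16\mu_k\,\varphi_s''(M_k-u)+O\bigl(s^{-2}w_s(M_k-u)\bigr).
\end{equation}
Since $|\sigma_k^2-1|\le Ce_k$, the terms with $k<3n/4$ contribute at most
\[
C\sum_{k<3n/4}\bigl(n^{-1}\Exp e_k+n^{-3/2}\bigr)\le C/\sqrt n .
\]
All remaining sums are over $3n/4\le k<n$. In this range $\sigma_k^2=1$, and by \eqref{wM} the last term in \eqref{step} contributes at most $C/\sqrt n$. Only the third moments remain.

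\smallskip\noindent\emph{Step 1: replacing $\mu_k$ by a function of $M_k$.}
Write $\zeta_k:=k\sqrt{J^*}$. By Lemma \ref{envelope} and \eqref{select}, the number $(J^*)^{3/2}\mu_k$ is within $Ce_k$ of the interval $[g(x_k-),g(x_k)]$. On $\Omega_k$ we have $|\zeta_kx_k-M_k|\le V_k$. Hence
\[
\bigl|(J^*)^{3/2}\mu_k-g(M_k/\zeta_k)\bigr|\le Ce_k+C\mathbf 1_{\Omega_k^c}+\int\ind{|M_k-\zeta_kv|\le V_k}\,\nu(dv).
\]
Multiply by $|\varphi_s''(M_k-u)|\le Cs^{-3/2}w_s(M_k-u)$, take expectations and sum. By \eqref{tails}, the first two terms contribute at most $C/\sqrt n$. For the last we may use either \eqref{wM} or \eqref{Vk}, so it contributes at most
\[
\frac C{\sqrt n}\sum_{s\ge1}\min\bigl\{s^{-1},\ \sqrt{R+1}\,s^{-3/2}\bigr\}\le\frac{C\log(R+2)}{\sqrt n}.
\]
Now $g$ is a constant plus a mixture of step functions with bounded total weight. So it suffices to prove, uniformly in $u$ and in $v\in[-1,1]\cup\{-\infty\}$, that
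\begin{equation}\label{goal}
\sum_k|\Exp F_k(M_k)|\le\frac C{\sqrt n},\qquad F_k(x):=\ind{x\ge\zeta_kv}\,\varphi_s''(x-u).
\end{equation}

\smallskip\noindent\emph{Step 2: replacing $M_k$ by a normal variable.}
Condition on $\cG_{n_0}$ and put $\psi(x):=\varphi_{k-n_0}(x-M_{n_0})$. Let $\chi$ be the conditional law of $M_k$ minus the measure $\psi(x)\,dx$. The function $F_k$ is right-continuous, has bounded variation and vanishes at $\pm\infty$. By Fubini's theorem,
\[
\int F_k\,d\chi=\int_{(-\infty,u)}\chi([x,u))\,dF_k(x)-\int_{(u,\infty)}\chi([u,x))\,dF_k(x).
\]
Since $k-n_0\ge n/4$, Lemma \ref{local} and \eqref{kernel} give
\[
\Bigl|\int F_k\,d\chi\Bigr|\le\frac C{\sqrt n}\int\sqrt{1+|x-u|}\;|dF_k|(x)\le\frac{C s^{-5/4}}{\sqrt n}.
\]
These errors add up to at most $C/\sqrt n$.

\smallskip\noindent\emph{Step 3: cancellation.}
We have $\psi\le C/\sqrt n$ and $|\psi'|\le C/n$. Integration by parts therefore gives
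\[
\Bigl|\int F_k\psi\Bigr|\le\frac C{\sqrt n}\,|\varphi_s'(\zeta_kv-u)|+\frac C{n\sqrt s},
\]
where the first term is absent if $v=-\infty$. The second terms add up to at most $C/\sqrt n$. In the first, $\zeta_kv-u=\alpha+\beta s$ with $\alpha,\beta$ independent of $s$. Thus \eqref{goal} follows from
\begin{equation}\label{sum}
\sup_{\alpha,\beta\in\bR}\ \sum_{s\ge1}\frac1s\,\Bigl|\varphi'\Bigl(\frac\alpha{\sqrt s}+\beta\sqrt s\Bigr)\Bigr|<\infty .
\end{equation}
To prove \eqref{sum}, note that $|\varphi'(x)|\le\min\{|x|,1/|x|\}$. The indices with $|\alpha|/2<|\beta|s<2|\alpha|$ lie within a factor $4$ of each other, so their contribution is bounded. For every other $s$, the absolute value of the argument of $\varphi'$ is within a factor $2$ of either $|\alpha|/\sqrt s$ or $|\beta|\sqrt s$. These indices contribute at most a constant times two sums of the form
\[
\sum_{s\ge1}s^{-1}\min\bigl\{\sqrt{s/s_0},\sqrt{s_0/s}\bigr\},
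\]
and such sums are bounded uniformly in $s_0>0$.
\end{proof}

\begin{thm}\label{upper}
Let items be selected by \eqref{select}. For every $n\ge1$, every revision strategy and every integer $R\ge0$,
\[
\max\{d(Z_n),d(Z_n^*)\}\le C\sqrt{\frac{R+1}n}+\Pro(\tau_n-n>R),
\]
where $C$ depends only on $m$, $\bB$ and an upper bound for $|\theta|$. In particular, both distances are at most $C/\sqrt n$ in the standard CAT.
\end{thm}

\begin{proof}
We may assume $R\le(m-2)n$. For a strategy in $\cS(R)$, \eqref{linearize} gives
\[
|\Pro(Z_n\le z)-\Pro(M_n\le z\sqrt n)|\le\Pro(|M_n-z\sqrt n|\le V_n)+\Pro(\Omega_n^c),
\]
and the same holds for $Z_n^*$. The claim follows from \eqref{tails}, \eqref{Vk} and Proposition \ref{first}. Given a general strategy, forbid all revisions after the $R$th. The resulting strategy is in $\cS(R)$, and the two tests can be coupled so that they coincide on $\{\tau_n-n\le R\}$.
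\end{proof}

If $\tau_n-n=o_p(n)$, we recover the asymptotic normality proved in \cite{wfc} by taking $R=\lfloor\eta n\rfloor$ and letting $n\to\infty$ and then $\eta\to0$.

\section{The worst-case effect of revision}

In this section $m\ge3$, so that revisions are possible. Suprema are over revision strategies, with the tie-breaking rule arbitrary but fixed. We write $\delta:=\sqrt{R/n}$.

\subsection{Optimality of the rate}

The exponents $1/2$ and $1/3$ below are those known to be optimal for general martingales with a fluctuating total variance \cite{bolt,mourrat}. The theorem shows that an examinee can realize them with any item bank.

\begin{thm}\label{lower}
There are constants $c,C,n_1$ such that the following hold for $n\ge n_1$.
\begin{enumerate}
\item[(i)] For every integer $1\le R\le(m-2)n$,
\[
c\sqrt{R/n}\le\sup_{\cS(R)}d(Z_n)\le C\sqrt{R/n}.
\]
\item[(ii)] For $1\le r\le n$, the supremum of $d(Z_n)$ over the strategies with $\Exp[\tau_n-n]\le r$ lies between $c(r/n)^{1/3}$ and $C(r/n)^{1/3}$.
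\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds follow from Theorem \ref{upper}. For (ii), take $R=\lceil r^{2/3}n^{1/3}\rceil$ and use Markov's inequality.

Every item has a category whose removal leaves two distinct slopes. By compactness there is $\kappa_1>0$ such that every $\bv\in\bB$ has a category $h$ with $p_h(\theta;\bv)\ge\kappa_1$ and $J(\theta;\bv\,|\,\{h\})\ge\kappa_1$. Call item $i$ informative if $J(\theta;\bv_i\,|\,\{X^i\})\ge\kappa_1$.

Let the examinee answer all $n$ items without revising, and let $\hat\theta^0$ and $Z^0$ be the resulting estimate and Wald statistic. Let $E$ be the event that $|S_n(\theta)|<\kappa n$, that $|Z^0|\le1$, and that at least $\kappa_1n/2$ items are informative. By Theorem \ref{upper} and the Azuma--Hoeffding inequality, $\Pro(E)\ge1/2$ for large $n$. On $E$ we have $|\hat\theta^0-\theta|\le C/\sqrt n$.

Since $\cS(R)$ grows with $R$, it suffices to treat $R\le\kappa_2n$, where $\kappa_2\le\kappa_1/2$ is a small constant. Suppose that, on $E$, exactly $R$ informative items are revised once each. Given $\cF_n$, the sum $Y$ of the new scores at $\theta$ has independent, centered, bounded terms, with $\Exp[Y^2|\cF_n]\ge\kappa_1R$ and $\Exp[Y^4|\cF_n]\le CR^2$. H\"older's inequality gives
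\[
\Exp[Y^+|\cF_n]=\tfrac12\Exp\bigl[|Y|\,\big|\,\cF_n\bigr]\ge c\sqrt R .
\]
By the Paley--Zygmund and Chebyshev inequalities, the event $c\sqrt R\le Y\le C\sqrt R$ has conditional probability at least $c$.

On this event the new score at $\hat\theta^0$ equals $Y+O(R/\sqrt n)$, which is positive and of exact order $\sqrt R$ if $\kappa_2$ is small. The estimate therefore increases by an amount of exact order $\sqrt R/n$, and the observed information changes by $O(R)$. Hence the Wald statistic increases by at least $c\delta-C\delta^2$. After decreasing $\kappa_2$ if necessary, this exceeds $\kappa_3\delta$ for some constant $\kappa_3>0$.

Cover $[-1,1]$ by intervals of length $\kappa_3\delta$. For some $z$, the event
\[
E':=E\cap\{z-\kappa_3\delta<Z^0\le z\}
\]
has probability at least $c\delta$. Let the examinee make the above revisions on $E'$ and none otherwise. Then $\Pro(Z_n>z)-\Pro(Z^0>z)\ge c\delta$, so one of $d(Z_n)$ and $d(Z^0)$ is at least $c\delta/2$. This proves (i).

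Theorem \ref{upper}, applied to $Z^0$, also gives $\Pro(E')\le C\delta$. Both strategies thus make at most $CR^{3/2}/\sqrt n$ revisions on average. Taking $R=\lfloor\kappa_4r^{2/3}n^{1/3}\rfloor$ with $\kappa_4$ small proves (ii).
\end{proof}

\subsection{The information available from revisions}

A \emph{review plan} for a single item is a possibly randomized rule that decides, after each response to that item, whether to revise it. For a plan $\varpi$, let $\cI(\varpi;\bv)$ be the expected total information at $\theta$ in its revisions, and let $\cR(\varpi;\bv)$ be their expected number. Define
\[
j(\bv):=\max_{\varpi:\,\cR(\varpi;\bv)>0}\frac{\cI(\varpi;\bv)}{\cR(\varpi;\bv)},\qquad
\Psi(\gamma;\bv):=\max_{\varpi:\,\cR(\varpi;\bv)\le\gamma}\cI(\varpi;\bv).
\]
There are finitely many nonrandomized plans, and all others are mixtures of them. Hence $j$ is continuous and $\Psi$ is the value of a finite linear program. Both are positive, the latter for $\gamma>0$. The ratio $j$ is an index of the type introduced by Gittins \cite{gittins}.

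As is usual for such indices, we charge a price $\lambda\ge0$ for each revision. Set $v_\lambda(\bv,y):=0$ if $|y|=m-1$, and for $1\le|y|\le m-2$ set
\[
v_\lambda(\bv,y):=\Bigl(J(\theta;\bv\,|\,y)-\lambda+\sum_{h\notin y}p_h(\theta;\bv\,|\,y)\,v_\lambda(\bv,y\cup\{h\})\Bigr)^+ .
\]
Then $0\le v_\lambda\le mA^2$, and backward induction gives
\[
\bar v_\lambda(\bv):=\sum_hp_h(\theta;\bv)\,v_\lambda(\bv,\{h\})=\max_\varpi\{\cI(\varpi;\bv)-\lambda\cR(\varpi;\bv)\}.
\]
In particular, $v_\lambda(\bv,\{h\})=0$ for all $h$ when $\lambda\ge j(\bv)$. By linear programming duality,
\begin{equation}\label{dual}
\Psi(\gamma;\bv)=\min_{\lambda\ge0}\{\lambda\gamma+\bar v_\lambda(\bv)\}.
\end{equation}

\begin{lemma}\label{price}
For every $\lambda\ge0$ and every strategy in $\cS(R)$, there is a revision-driven martingale $H$, with $H_0=0$ and increments bounded by $mA^2$, such that
\[
I^{\rm rev}_{\tau_n}\le\lambda R+\sum_{i=1}^nv_\lambda(\bv_i,\{X^i\})+H_{\tau_n}.
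\]
\end{lemma}

\begin{proof}
Suppose that response $t$ revises an item in state $(\bv,y)$ and has outcome $X$. Let $H_t-H_{t-1}$ be $v_\lambda(\bv,y\cup\{X\})$ minus its conditional mean. By the definition of $v_\lambda$,
\[
J(\theta;\bv\,|\,y)\le\lambda+v_\lambda(\bv,y)-v_\lambda(\bv,y\cup\{X\})+H_t-H_{t-1}.
\]
Sum over all revisions. The terms in $v_\lambda$ telescope within each item, and $v_\lambda\ge0$.
\end{proof}

\subsection{Asymptotic analysis}

From now on we assume that $J(\theta;\cdot)$ has a unique maximizer $\bv^*$. For a finite bank of items with distinct information functions, analyticity shows that this holds for all $\theta$ outside a discrete set. By Lemma \ref{envelope} and compactness, $\bv_{k+1}$ is arbitrarily close to $\bv^*$ once $e_k$ is small enough. We write
\[
j^*:=j(\bv^*),\qquad \omega:=\sqrt{j^*/J^*},\qquad \Psi(\gamma):=\Psi(\gamma;\bv^*).
\]

We use the martingale invariance principle in the following form \cite{dr}. Consider a sequence of martingales that start at zero, have infinite total predictable variation, and have increments bounded by constants tending to zero. When indexed by their predictable variation, they converge weakly, uniformly on compact time intervals, to a standard Brownian motion $W$. A martingale with finitely many steps is first prolonged by small independent symmetric steps.

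\begin{thm}\label{exact}
Suppose that $J(\theta;\cdot)$ has a unique maximizer, that $R\to\infty$ and that $R/n\to0$. Then, uniformly in $z\in\bR$ and for either sign,
\begin{equation}\label{onesided}
\sup_{\cS(R)}\Pro(\pm Z_n>z)=1-\Phi(z)+\Bigl(\varphi(z)\sqrt{\frac{2j^*}{\pi J^*}}+o(1)\Bigr)\sqrt{\frac Rn}.
\end{equation}
Consequently,
\[
\sup_{\cS(R)}d(Z_n)=\frac{1+o(1)}\pi\sqrt{\frac{j^*R}{J^*n}} .
\]
Moreover, for fixed $z>0$,
\[
\inf_{\cS(R)}\Pro(|Z_n|\le z)=2\Phi(z)-1-\Bigl(2\varphi(z)\sqrt{\frac{2j^*}{\pi J^*}}+o(1)\Bigr)\sqrt{\frac Rn}.
\]
\end{thm}

\begin{proof}
It suffices to prove \eqref{onesided} for the plus sign, since we may reverse the signs of $\theta$ and of all slopes. The seminorms below are those with $k=n$, and all error terms are uniform in $z$ and in the strategy. Fix $\eta\in(0,1)$ and let
\[
\Delta_l:=\bigl(z\sqrt n-(l+1)\eta\sqrt R,\ z\sqrt n-l\eta\sqrt R\,\bigr],\qquad l=0,1,\ldots
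\]
Since $\log(R+2)=o(\sqrt R)$, Proposition \ref{first} gives, for each fixed $l$,
\begin{equation}\label{cells}
\Pro(M_n>z\sqrt n)=1-\Phi(z)+o(\delta),\qquad \Pro(M_n\in\Delta_l)=\eta\delta\varphi(z)+o(\delta).
\end{equation}
Proposition \ref{remainder} gives $[\Gamma_n]_2=o(\sqrt R)$. By \eqref{markov} and \eqref{conc},
\begin{equation}\label{negl}
\Pro(M_n\in\Delta_l,\ \Gamma_n\ge\eta\sqrt R)=o(\delta),\qquad \Pro(|M_n-z\sqrt n|\le\Gamma_n)=o(\delta).
\end{equation}

\smallskip\noindent\emph{Upper bound.}
By \eqref{linearize} and \eqref{cells},
\begin{equation}\label{split}
\Pro(Z_n>z)\le1-\Phi(z)+\sum_{l\ge0}\Pro\bigl(M_n\in\Delta_l,\ N_{\tau_n}+\Gamma_n>l\eta\sqrt R\bigr)+o(\delta).
\end{equation}

Let $\rho_t:=I^{\rm rev}_t/(J^*R)$ be the predictable variation of $N_t/\sqrt R$. Apply Lemma \ref{price} with $\lambda=j^*+\eta J^*$. By the continuity of $j$, the sum in that lemma is at most $mA^2\sum_{i<n}\ind{e_i\ge\eta'}$ for some $\eta'>0$. By \eqref{tails} and \eqref{past}, its $[\cdot]_4$-seminorm is bounded in $n$. Also $[H_{\tau_n}]_4\le C\sqrt R$. Hence $[(\rho_{\tau_n}-\omega^2-\eta)^+]_4\to0$, and \eqref{markov} gives
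\begin{equation}\label{clock}
\Pro(M_n\in\Delta_l,\ \rho_{\tau_n}>\omega^2+2\eta)=o(\delta).
\end{equation}

Fix $l$ and define
\[
f(x,\rho):=2\Phi\Bigl(\frac{x-(l-1)\eta}{\sqrt{\omega^2+4\eta-\rho}}\Bigr).
\]
This function solves $f_\rho+f_{xx}/2=0$ and has bounded derivatives of every order on $0\le\rho\le\omega^2+3\eta$. At a revision, $N/\sqrt R$ moves by $O(R^{-1/2})$ and $\rho$ moves by the conditional variance of that increment. By Taylor's formula, for a suitable constant $C_\eta$ and large $R$,
\[
\Lambda_t:=f(N_t/\sqrt R,\rho_t)+C_\eta(R-r_t)R^{-3/2},
\]
stopped when $\rho_t$ first exceeds $\omega^2+2\eta$, is a bounded, nonnegative, revision-driven supermartingale. Its final value is at least $1$ when $N_{\tau_n}\ge(l-1)\eta\sqrt R$ and $\rho_{\tau_n}\le\omega^2+2\eta$. By Lemma \ref{tilt}, \eqref{negl} and \eqref{clock}, the $l$th term in \eqref{split} is at most
\[
\bigl(f(0,0)+o(1)\bigr)\,\Qro(M_n\in\Delta_l)+o(\delta).
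\]

Apply Lemma \ref{local} under $\Qro$, conditionally on $\cG_{n_0}$. We have $\Exp_\Qro M_{n_0}^2\le\epsilon n$, and $(s,x)\mapsto\varphi_s(x)$ is $1$-Lipschitz in each variable on $[1/2,1]\times\bR$. Therefore
\[
\Qro(M_n\in\Delta_l)=\Exp_\Qro\int_{\Delta_l}\varphi_{n-n_0}(x-M_{n_0})\,dx+o(\delta)
\le\eta\delta\bigl(\varphi(z)+2\sqrt\epsilon\bigr)+o(\delta).
\]
Once $\eta\sqrt R\ge1$, \eqref{markov} and \eqref{Vk} also bound the $l$th term in \eqref{split} by $C\eta\delta\min\{1,(l\eta)^{-2}\}$. By dominated convergence, the sum in \eqref{split} is at most
\[
\delta\bigl(\varphi(z)+2\sqrt\epsilon\bigr)\sum_{l\ge0}2\eta\,\Phi\Bigl(\frac{-(l-1)\eta}{\sqrt{\omega^2+4\eta}}\Bigr)+o(\delta).
\]
As $\eta\to0$, the last series tends to $\int_0^\infty2\Phi(-x/\omega)\,dx=\omega\sqrt{2/\pi}$. Letting $\epsilon\to0$ afterwards proves the upper bound.

\smallskip\noindent\emph{Lower bound.}
The ratio that defines $j(\bv)$ is a weighted average of the corresponding ratios given the first response. It is therefore attained by a nonrandomized plan that starts revising after just one first response, say $h(\bv)$. Call item $i$ eligible if $i>n/2$ and $X^i=h(\bv_i)$.

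The examinee first answers all items without revising. Consider the event that at least $R$ items are eligible and that $e_{i-1}\le n^{-1/4}$ for all $n/2<i\le n$. By \eqref{tails} and the Azuma--Hoeffding inequality, its complement has probability $o(\delta)$. On this event the eligible items converge to $\bv^*$, uniformly.

Suppose that the optimal plans are applied to the eligible items in turn. Given $\cF_n$, the items produce independent, bounded amounts of information and numbers of revisions. Each item uses at least one revision, and the ratio of the two means is $j^*+o(1)$. By Kolmogorov's maximal inequality, the first $t$ revisions carry information $j^*t+o_p(R)$, uniformly in $t\le R$. The invariance principle and the reflection principle then show that, for $x>0$, the conditional probability that $N$ reaches $x\sqrt R$ within $R$ revisions tends to $2\Phi(-x/\omega)$. This holds along every sequence of histories in the above event, and hence uniformly over them.

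Now let the examinee act as follows. If $M_n\in\Delta_l$ for some $l\le\eta^{-2}$, revise in this way until $N\ge(l+2)\eta\sqrt R$, or until the budget or the eligible items run out. Otherwise make no revision. By \eqref{linearize} and \eqref{negl}, outside an event of probability $o(\delta)$ we have $Z_n>z$ whenever $M_n>z\sqrt n$ or the target is reached. By \eqref{cells},
\[
\Pro(Z_n>z)\ge1-\Phi(z)+\delta\varphi(z)\sum_{0\le l\le\eta^{-2}}2\eta\,\Phi\bigl(-(l+2)\eta/\omega\bigr)-o(\delta).
\]
Letting $\eta\to0$ completes the proof of \eqref{onesided}.

The formula for the Kolmogorov distance follows because $\max_z\varphi(z)=1/\sqrt{2\pi}$. The probability of noncoverage is at most the sum of the two one-sided suprema. For fixed $z>0$ and large $n$, the strategies constructed for the two signs revise on disjoint events. They can therefore be combined, and this attains the sum up to $o(\delta)$.
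\end{proof}

When $R$ is proportional to $n$, the examinee can in effect run a repeated significance test \cite{amr}. Brownian representations of adaptive experiments are known in considerable generality \cite{adu}. What has to be determined here is the range of times at which the Brownian motion can be stopped.

\begin{thm}\label{linear}
Suppose that $J(\theta;\cdot)$ has a unique maximizer and that $R/n\to\gamma\in(0,m-2]$. Let $T:=1+\Psi(\gamma)/J^*$. Then, uniformly in $z$ and for either sign,
\begin{align*}
\sup_{\cS(R)}\Pro(\pm Z_n>z)&\to\Pro\Bigl(\max_{1\le t\le T}W(t)/\sqrt t>z\Bigr),\\
\inf_{\cS(R)}\Pro(|Z_n|\le z)&\to\Pro\Bigl(\max_{1\le t\le T}|W(t)|/\sqrt t\le z\Bigr).
\end{align*}
In particular, $\sup_{\cS(R)}d(Z_n)$ tends to $\sup_z\Pro\bigl(W(1)\le z<\max_{1\le t\le T}W(t)/\sqrt t\bigr)$.
\end{thm}

\begin{proof}
Given the increments of $W$ after time $1$, the first maximum is a strictly increasing function of $W(1)$. It therefore has no atoms, and neither does the second. By monotonicity in $z$, it suffices to prove pointwise convergence.

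Take any sequence of strategies in $\cS(R)$. By \eqref{bounds} and \eqref{tails},
\[
Z_n=S_{\tau_n}(\theta)/\sqrt{I_{\tau_n}(\theta)}+o_p(1).
\]
By Lemma \ref{envelope}, the first responses carry information $nJ^*+o_p(n)$. Apply Lemma \ref{price} with the minimizing $\lambda$ in \eqref{dual} for $\bv^*$. The sum in that lemma is $n\bar v_\lambda(\bv^*)+o_p(n)$, by the martingale law of large numbers, and $H_{\tau_n}=o_p(n)$. Hence
\[
1-o_p(1)\le I_{\tau_n}(\theta)/(nJ^*)\le T+o_p(1).
\]
The invariance principle for $S_t(\theta)/\sqrt{nJ^*}$ now bounds the upper limits of $\Pro(\pm Z_n>z)$ and $\Pro(|Z_n|>z)$ by the corresponding crossing probabilities.

Conversely, let the examinee answer all items first. The examinee then applies a plan that attains $\Psi(\gamma;\bv^*)$ to items $1,2,\ldots$ in turn, subject to the budget. For each $x\in(0,1)$, by the law of large numbers, the first $\lfloor xn\rfloor$ items use fewer than $R$ revisions with probability tending to one, and these revisions carry information $xn\Psi(\gamma)+o_p(n)$. Thus the normalized information runs asymptotically through $[1,T]$. Let the examinee stop at the first $t\ge n$ at which $\pm S_t(\theta)/\sqrt{I_t(\theta)}$, or its absolute value, exceeds $z+\eta$. Applying the invariance principle and letting $\eta\to0$ gives the reverse inequalities.
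\end{proof}

\subsection{An example}

Let $m=3$ and $\theta=0$, and let all items have slopes $(-1,0,1)$ and zero intercepts, so that $J^*=2/3$. Without revisions, and whenever the root exists, $Z_n$ is a function of the sum of the $n$ chosen slopes. This sum is an integer with standard deviation at most $\sqrt n$. Hence $Z_n$ has an atom of mass at least $c/\sqrt n$, and the rate in Theorem \ref{upper} cannot be improved for $R=0$ either.

A revision carries information $1$ after the middle category and $1/4$ after either of the others. Thus $j^*=1$ and
\[
\Psi(\gamma)=\min\{\gamma,(1+\gamma)/4\},\qquad 0\le\gamma\le1.
\]
In the regime of Theorem \ref{exact}, the worst-case Kolmogorov distance is about $0.39\sqrt{R/n}$, and the worst-case coverage of the nominal $95\%$ interval is about $0.95-0.114\sqrt{R/n}$. With unrestricted revision, Theorem \ref{linear} applies with $T=7/4$.

\section{Conclusions}

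Under the nominal response model, selecting the most informative item costs nothing in the order of the normal approximation. The error is $O(n^{-1/2})$ for every compact bank, uniformly over bounded sets of abilities, including those at which the best item changes. A cap of $R\ge1$ revisions raises the worst-case error to the exact order $\sqrt{R/n}$. Hence a cap guarantees asymptotic normality under all strategies if and only if it is $o(n)$. Controlling only the average number of revisions is weaker, since one revision on average can already cause an error of order $n^{-1/3}$. Theorems \ref{exact} and \ref{linear} convert a cap into an asymptotic loss of coverage through quantities computed from the item parameters.

These results have some limitations. The constant in Theorem \ref{upper} is not explicit, and the exact asymptotics assume a unique best item. The extremal strategies are tuned to the true ability, and we have not determined the rate for more benign strategies that revise a positive fraction of the items. Finally, as in \cite{wfc}, item parameters may be reused. If items are drawn without replacement, the set over which the information is maximized changes during the test and Lemma \ref{envelope} no longer applies directly. We do not know whether the rate $n^{-1/2}$ persists in that case.

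\end{document}
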